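\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Complete numbers and the spacing of fractions]{Complete numbers of $N$-Bernoulli convolutions and the spacing of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A number $t$ is complete for a Fourier basis $\{e^{-2\pi i\la x}:\la\in\La\}$ of $L^2(\mu)$ if the frequencies $t\La$ again give an orthonormal basis. We give a short, self-contained proof of the theorem of Chi, He and Wu on the density of complete numbers for $N$-Bernoulli convolutions. Earlier proofs pass through periodic orbits and lower bounds for multiplicative orders. We replace both by the fact that distinct fractions with denominators at most $x$ are at least $x^{-2}$ apart. The same count improves the lower bound from order $x/\log x$ to order $x$. We also give short proofs of the companion theorems on primitive numbers and prime powers.
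\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compactly supported Borel probability measure $\mu$ on $\R$, and write $e_\la(x)=e^{-2\pi i\la x}$. If $\{e_\la:\la\in\La\}$ is an orthonormal basis of $L^2(\mu)$, one calls $\La$ a {\it spectrum} of $\mu$ and $(\mu,\La)$ a {\it spectral pair}. The subject goes back to Fuglede \cite{Fu74}. The first singular continuous example, a Cantor measure with contraction ratio $1/4$, is due to Jorgensen and Pedersen \cite{JP98}.

Strichartz \cite{Str00} and {\L}aba and Wang \cite{LW02} noticed that a dilate of a spectrum of a singular measure can be a spectrum of the same measure. The two bases may behave quite differently. For the measure of Jorgensen and Pedersen, Fourier expansions of continuous functions converge uniformly in the standard basis \cite{Str06}, but can diverge at a point once the frequencies are multiplied by $17$ \cite{DHS14}. We use the terminology of \cite{DH16,CHW25}.

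\begin{defi}
Given a spectral pair $(\mu,\La)$, a real number $t$ is complete if $t\La$ is a spectrum of $\mu$, and incomplete otherwise.
\end{defi}

Two problems guide the study of these numbers; see \cite{CHW25}.

\begin{conj}\label{conj}
Every singular continuous spectral pair in $\R$ has infinitely many complete numbers.
\end{conj}

\begin{ques}\label{ques}
For which primes $p$ are all the powers of $p$ complete?
\end{ques}

Measures with two digits were treated by Dutkay and Haussermann \cite{DH16} and by Dutkay and Kraus \cite{DK18}. Chi, He and Wu \cite{CHW25} then treated $N$-Bernoulli convolutions. Later results on general Hadamard triples are in \cite{W25,HWY26}.

We work in the setting of \cite{CHW25}. Fix integers $N,q\ge2$ and put
\[
b=qN,\qquad \D=\{0,1,\ldots,N-1\},\qquad \CC=\left(-\tfrac N2,\tfrac N2\right]\cap\Z .
\]
The {\it $N$-Bernoulli convolution} $\mu=\mu_{b,q\D}$ is the distribution of
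\begin{equation}\label{eqx}
x=\sum_{k=1}^\infty qd_kb^{-k},
\end{equation}
where the digits $d_k$ are independent and uniform on $\D$. Its standard spectrum is
\[
\La=\La(b,\CC)=\bigcup_{n=1}^\infty\La_n,\qquad \La_n=\CC+b\CC+\cdots+b^{n-1}\CC .
\]
From now on completeness refers to this pair, and we consider only $t>0$. Let $\Gamma$ denote the set of positive complete numbers, $\varphi$ Euler's function, $\pi(x)$ the number of primes up to $x$, and $\N^*=\{1,2,\ldots\}$. Our main purpose is to give a simpler proof of the density theorem \cite[Theorem 1.4]{CHW25}, which we state with an explicit constant.

\begin{theo}\label{thmmain}
With $c=\frac{b-2}{b-1}\in(0,1)$,
\begin{equation}\label{equpper}
\limsup_{x\to\infty}\frac{\#(\Gamma\cap[0,x])}{x}\le c\cdot\frac{\varphi(N)}{N}.
\end{equation}
If $q>N$, then also
\begin{equation}\label{eqlower}
\liminf_{x\to\infty}\frac{\#(\Gamma\cap[0,x])}{\pi(x)}\ge1 .
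\end{equation}
\end{theo}

We know of two earlier proofs of \eqref{eqlower}: the original one, and that of Wang \cite{W25}, which applies to more general Hadamard triples and builds on \cite{KLW26}. Write $O_b(p)$ for the order of $b$ modulo $p$, and $s=\log N/\log b$. Both proofs take three steps.
\begin{enumerate}
\item[(a)] An incomplete prime $p$ produces a periodic orbit of length at least $O_b(p)$ in a Cantor set.
\item[(b)] A covering of the Cantor set bounds this length by about $p^s$.
\item[(c)] For almost all primes, $O_b(p)$ exceeds that bound. Here \cite{CHW25} quotes Erd\H{o}s and Murty \cite{EM99} and \cite{W25} quotes Erd\H{o}s \cite{E76}, although a weaker estimate would be enough.
\end{enumerate}
We drop steps (a) and (c). A single covering, taken at scale $x^{-2}$, counts all the incomplete primes up to $x$ at once. This count of fractions in a Cantor set is well known in Diophantine approximation; see Schleischitz \cite[Theorem 4.1]{Sch21}. Our observation is that it already gives \eqref{eqlower}. The only fact about primes that we use is Chebyshev's bound $\pi(x)\gg x/\log x$. For \eqref{equpper}, the single modulus $b-1$ replaces the inclusion--exclusion over infinitely many moduli in \cite{CHW25}. Neither bound needs the cycle criterion of \cite{LW02}.

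The lower bound can be strengthened in two directions. We are not aware of earlier proofs of these statements, and they play no part in the proof of Theorem \ref{thmmain}.

\begin{theo}\label{thmmore}
{\rm(i)} If $q>N$, then $\Gamma$ has positive lower density in $\N^*$. In particular, the limit inferior in \eqref{eqlower} is infinite.

{\rm(ii)} For every $q\ge2$, all but $o(\pi(x))$ primes up to $x$ are complete. In particular, \eqref{eqlower} holds without the assumption $q>N$.
\end{theo}

Part (ii) is the only place where we use \cite{EM99}.

Chi, He and Wu confirmed Conjecture \ref{conj} for $(\mu,\La)$ in a refined form \cite[Theorem 1.7]{CHW25}, which involves the following notion.

\begin{defi}
Let $t\in\N^*$ be coprime to $N$. It is primitive complete if it is complete and coprime to $b$. It is primitive incomplete if it is incomplete and all its proper divisors are complete.
\end{defi}

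\begin{theo}\label{thmprim}
The set of primitive complete numbers and the set of primitive incomplete numbers are both infinite.
\end{theo}

Their construction of complete numbers has four cases. We show that the numbers $2b^k-1$ work for all $N$ and $q$.

The last result concerns Question \ref{ques}. It was proved in \cite[Theorem 1.8]{CHW25} when $rO_2(p)$ is even or $r\nmid p-1$, and in general by Chi, Lu and Wang \cite{CLW26}. Both arguments divide into several cases, which our proof avoids.

\begin{theo}\label{thmtwo}
Suppose that $N=2$ and $b=2^r$ with $r\ge2$. Then every power of an odd prime $p\ne2^r-1$ is complete.
\end{theo}

Section \ref{secpre} contains the two facts about exponentials that we need, with proofs. Theorems \ref{thmmain} and \ref{thmmore} are proved in Section \ref{secdens}, Theorem \ref{thmprim} in Section \ref{secconj}, and Theorem \ref{thmtwo} in Section \ref{sectwo}.

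\section{Preliminaries and two basic lemmas}\label{secpre}

In $L^2(\mu)$ we have $\langle e_\xi,e_\eta\rangle=\wh\mu(\xi-\eta)$, where, by \eqref{eqx},
\[
\wh\mu(\xi)=\int e_\xi\,d\mu=\prod_{k=0}^\infty M(b^{-k}\xi),\qquad M(\xi)=\frac1N\sum_{d=0}^{N-1}e^{-2\pi id\xi/N}.
\]
The zero set of $M$ is $\Z\setminus N\Z$. Since $M(\xi)=1+O(|\xi|)$, the product vanishes only when a factor does. So the zero set of $\wh\mu$ is
\[
\mathcal Z=\bigcup_{k=0}^\infty b^k(\Z\setminus N\Z)\subset\Z\setminus\{0\}.
\]
Let $t$ be an integer coprime to $N$, and let $\la,\la'\in\La_n$ come from different strings of digits. The elements of $\CC$ are distinct modulo $N$, and $N\mid b$. Looking at the lowest place where the strings differ, we get
\begin{equation}\label{eqdiff}
t(\la-\la')\in b^k(\Z\setminus N\Z)\quad\text{for some }0\le k<n .
\end{equation}
Hence $\#\La_n=N^n$, and $\{e_{t\la}:\la\in\La\}$ is orthonormal.

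Whether this family is a basis depends on the compact set
\[
T=\Big\{\sum_{k=1}^\infty c_kb^{-k}:c_k\in\CC\Big\}.
\]
From the definition and the inequality $\frac{N}{2(b-1)}\le\frac13$,
\begin{equation}\label{eqT}
0\in T\subset\left(-\tfrac13,\tfrac13\right]\qquad\text{and}\qquad b^nT=\La_n+T\quad(n\ge1).
\end{equation}

The first lemma is a case of Strichartz's criterion \cite{Str98}. We include the proof by step functions, following Dutkay, Haussermann and Lai \cite{DHL19}.

\begin{lem}\label{lemyes}
Let $t\in\N^*$ be coprime to $N$. If $T\cap t^{-1}\Z=\{0\}$, then $t$ is complete.
\end{lem}

\begin{proof}
The compact set $tT$ misses $\mathcal Z$, so $|\wh\mu|\ge\varepsilon$ on $tT$ for some $\varepsilon>0$.

The series \eqref{eqx} is the usual expansion of $x$ in base $b$. Let $x_n$ be its $n$th partial sum, and let $V_n\subset L^2(\mu)$ be the $N^n$-dimensional space of functions of $x_n$. For $\la\in\La_n$ put $g_\la(x)=e_{t\la}(x_n)$. Then $\langle g_\la,g_{\la'}\rangle=\prod_{k=0}^{n-1}M(b^{-k}t(\la-\la'))$, so by \eqref{eqdiff} the $g_\la$ form an orthonormal basis of $V_n$.

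Let $P$ be the orthogonal projection onto the closed span of $\{e_{t\la}:\la\in\La\}$. The variable $b^n(x-x_n)$ is independent of $x_n$ and has distribution $\mu$. Also $b^{-n}\La_n\subset T$. Therefore, for $f\in V_n$,
\[
\|Pf\|^2\ge\sum_{\la\in\La_n}|\langle e_{t\la},f\rangle|^2
=\sum_{\la\in\La_n}|\wh\mu(tb^{-n}\la)|^2\,|\langle g_\la,f\rangle|^2\ge\varepsilon^2\|f\|^2 .
\]
Since $\bigcup_nV_n$ is dense in $L^2(\mu)$, we have $\|Pf\|\ge\varepsilon\|f\|$ for all $f$. Thus the projection $P$ is injective, and so it is the identity.
\end{proof}

The obstructions in the second lemma are also known \cite{LW02,CHW25}. To verify them we exhibit an exponential orthogonal to every $e_{t\la}$.

\begin{lem}\label{lemno}
Let $t>0$.
\begin{enumerate}
\item[(i)] If $t$ is complete, then $t$ is an integer coprime to $N$.
\item[(ii)] If $z=t\omega/(b^n-1)$ is a nonzero integer for some $n\ge1$ and $\omega\in\La_n$, then $t$ is incomplete.
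\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $0,1\in\La$, we have $t\in\mathcal Z\subset\Z$. If $\gcd(t,N)>1$, then $t\la-1\in\Z\setminus N\Z$ for all $\la\in\La$. So $e_1$ is orthogonal to every $e_{t\la}$, a contradiction.

(ii) By (i) we may assume that $t$ is an integer coprime to $N$. Put $\omega_j=\omega(1+b^n+\cdots+b^{(j-1)n})\in\La_{jn}$, so that $t\omega_j=(b^{jn}-1)z$. Given $\la\in\La$, take $j$ so large that $\la\in\La_{jn}$ and $\la\ne\omega_j$. By \eqref{eqdiff}, for some $k<jn$,
\[
t\la+z=t(\la-\omega_j)+b^{jn}z\in b^k(\Z\setminus N\Z).
\]
So $e_{-z}$ is orthogonal to every $e_{t\la}$.
\end{proof}

\section{Density estimates for complete numbers}\label{secdens}

Recall that $s=\log N/\log b$. The condition $q>N$ says exactly that $2s<1$.

\begin{lem}\label{lemcount}
For $x\ge1$, the set $T$ contains at most $Nx^{2s}$ rational numbers with denominator at most $x$.
\end{lem}

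\begin{proof}
Choose $n\ge1$ with $b^{n-1}\le x^2<b^n$. By \eqref{eqT}, $T$ is a union of $N^n$ translates of $b^{-n}T$, each of diameter less than $x^{-2}$. Distinct fractions with denominators at most $x$ differ by at least $x^{-2}$, so each translate contains at most one of them. Finally, $N^n=Nb^{(n-1)s}\le Nx^{2s}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemno}, with $n=\omega=1$ in (ii), every $t\in\Gamma$ is an integer coprime to $N$ and not divisible by $b-1$. Since $\gcd(N,b-1)=1$, such integers fill $\varphi(N)(b-2)$ residue classes modulo $N(b-1)$. This proves \eqref{equpper}.

If a prime $p\nmid N$ is incomplete, then by Lemma \ref{lemyes} the set $T$ contains a fraction $a/p$ with $0<|a|<p$. Different primes give different fractions, so Lemma \ref{lemcount} yields
\[
\#(\Gamma\cap[0,x])\ge\pi(x)-N-Nx^{2s}.
\]
If $q>N$, then $x^{2s}=o(\pi(x))$ by Chebyshev's bound, and \eqref{eqlower} follows.
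\end{proof}

We turn to the two refinements. The first combines Lemma \ref{lemcount} with a standard argument from the theory of sets of multiples (see, e.g., \cite{Hall96}).

\begin{proof}[\bf Proof of Theorem \ref{thmmore}(i)]
Let $\B$ be the set of denominators of the nonzero rationals in $T$, written in lowest terms. Then $1\notin\B$. By Lemma \ref{lemcount}, the $j$th element of $\B$ is at least $(j/N)^{1/(2s)}$, so $\sum_{d\in\B}1/d<\infty$. Choose an integer $y\ge N$ with $\sum_{d\in\B,\,d>y}1/d\le\frac12$, and put $Q=y!$.

A positive integer $t\equiv1\pmod Q$ is coprime to $N$ and has no divisor in $[2,y]$. By Lemma \ref{lemyes}, it is complete unless it is divisible by some $d\in\B$ with $d>y$. For each $d$, the conditions $t\equiv1\pmod Q$ and $d\mid t$ define at most one residue class modulo $Qd$. Hence
\[
\#(\Gamma\cap[0,x])\ge\frac xQ-1-\sum_{\substack{d\in\B\\ y<d\le x}}\Big(\frac{x}{Qd}+1\Big)\ge\frac{x}{2Q}-1-Nx^{2s},
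\]
and the lower density of $\Gamma$ is at least $1/(2Q)$.
\end{proof}

The second refinement combines the classical square-root bound for Gauss sums with the following result.

\begin{theo}[{Erd\H{o}s and Murty \cite[Theorem 1]{EM99}}]\label{thmEM}
Fix an integer $a>1$ and a function $\epsilon(p)\to0$. The number of primes $p\le x$ with $p\nmid a$ and $O_a(p)<p^{1/2+\epsilon(p)}$ is $o(x/\log x)$.
\end{theo}

\begin{proof}[\bf Proof of Theorem \ref{thmmore}(ii)]
Let $p\nmid b$ be an incomplete prime. By Lemma \ref{lemyes}, there is $a/p\in T$ with $p\nmid a$. Let $H$ be the subgroup of $(\Z/p\Z)^\times$ generated by $b$, and put $S(u)=\sum_{h\in H}e^{2\pi iuh/p}$. The function $S$ is constant on $aH$, and $\sum_{u\bmod p}|S(u)|^2=p\,\#H$ by Parseval's identity. Hence $|S(a)|\le\sqrt p$.

By \eqref{eqT}, each $ah/p$ with $h\in H$ is congruent modulo $1$ to a point of $T$. The diameter of $T$ is $L=\frac{N-1}{b-1}<\frac12$, so the terms of $S(a)$ lie on an arc of angle $2\pi L<\pi$. Projecting them onto the direction of the midpoint of this arc gives $|S(a)|\ge\cos(\pi L)\,\#H$. Thus $O_b(p)=\#H\le C\sqrt p$, where $C=1/\cos(\pi L)$. Now apply Theorem \ref{thmEM} to $b$, with $\epsilon(p)=\log(2C)/\log p$.
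\end{proof}

\section{Conjecture \ref{conj} and primitive numbers}\label{secconj}

Completeness of $t$ can be detected from a small residue among the powers of $b$ modulo $t$. This idea comes from \cite{DH16} and is also used in \cite[Section 4]{CHW25}. The following form of it needs no case distinction.

\begin{prop}\label{propyes}
For every $k\ge1$, the number $t=2b^k-1$ is primitive complete.
\end{prop}

\begin{proof}
Clearly $\gcd(t,b)=1$. Let $F=T\cap t^{-1}\Z$ and $x\in F$. By \eqref{eqT}, there is $y\in F$ with $y\equiv b^kx\pmod1$. Then $2y-x\equiv tx\equiv0\pmod 1$. But $|2y-x|<1$, because $x,y\in(-\frac13,\frac13]$. So $y=x/2$. The finite set $F$ is therefore closed under halving, which forces $F=\{0\}$. Lemma \ref{lemyes} applies.
\end{proof}

For incomplete numbers we use the family that appears in \cite[Lemma 3.7]{CHW25}.

\begin{prop}\label{propno}
For every $n\ge b-1$, the number $R_n=(b^n-1)/(b-1)$ is incomplete.
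\end{prop}

\begin{proof}
The number $\omega=1+b+\cdots+b^{b-2}$ lies in $\La_n$. It is divisible by $b-1$, being a sum of $b-1$ terms congruent to $1$. Thus $R_n\omega/(b^n-1)=\omega/(b-1)$ is a nonzero integer, and Lemma \ref{lemno}(ii) applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmprim}]
Proposition \ref{propyes} gives infinitely many primitive complete numbers. For each prime $n\ge b-1$, let $t_n$ be the least positive incomplete divisor of $R_n$. It is coprime to $b$, and by minimality it is primitive incomplete. Also $t_n>1$, since $1$ is complete by Lemma \ref{lemyes}. For distinct primes $m,n$ we have $\gcd(R_m,R_n)=R_{\gcd(m,n)}=1$, so the numbers $t_n$ are distinct.
\end{proof}

\section{The case $N=2$}\label{sectwo}

Here $b=2^r$ and $\CC=\{0,1\}$. Thus $T$ consists of the binary expansions whose ones occur only at places divisible by $r$. We need a familiar fact about binary digits.

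\begin{lem}\label{lemones}
For $m\ge1$, a positive multiple of $2^m-1$ has at least $m$ ones in its binary expansion.
\end{lem}

\begin{proof}
Write the multiple as $2^mu+v$ with $0\le v<2^m$. If $u\ge1$, then $u+v$ is a smaller positive multiple of $2^m-1$. It has no more ones, since carrying cannot increase their number. Repeating this step, we arrive at $2^m-1$, which has $m$ ones.
\end{proof}

The use below of a factor $2^m-1$ prime to $p$ was suggested by the last case of the proof in \cite{CLW26}. Taking $m$ as large as possible makes the other cases unnecessary.

\begin{proof}[\bf Proof of Theorem \ref{thmtwo}]
Suppose that a power of the odd prime $p$ is incomplete. By Lemma \ref{lemyes}, $T$ contains a fraction $a/p^j$ with $j\ge1$ and $p\nmid a$. Let $h=O_2(p^j)$. The binary expansion of $a/p^j$ is unique, and it repeats the block of $h$ bits that represents the positive integer
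\[
A=a(2^h-1)/p^j .
\]
Each one in the expansion recurs $h$ places later, and both places are divisible by $r$. So $r\mid h$, and exactly $h/r$ places in the block are allowed to carry a one.

Put $g=O_2(p)$, so that $1<g<p$. The kernel of $(\Z/p^j\Z)^\times\to(\Z/p\Z)^\times$ is a $p$-group, so $h=gp^i$ for some $i\ge0$. Let $\ell$ be the least prime factor of $h$, and let $m=h/\ell$. Then $\ell\le r$ and $\ell\le g<p$. The latter gives $g\nmid m$, that is, $p\nmid2^m-1$. Since $2^m-1$ divides $2^h-1$, it divides $A$. By Lemma \ref{lemones}, $A$ has at least $m\ge h/r$ ones. So every allowed place carries a one. This means that $a/p^j=1/(2^r-1)$, and hence $p^j=2^r-1$.

Since $2^r-1\equiv3\pmod4$, the exponent $j$ is odd. Then $(p^j+1)/(p+1)$ is an odd divisor of $2^r$, so it equals $1$. Therefore $j=1$ and $p=2^r-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHW25} Z.-C. Chi, X.-G. He and Z.-Y. Wu, {\it On a distinctive property of Fourier bases associated with $N$-Bernoulli convolutions}, arXiv preprint, June 2025.

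\bibitem{CLW26} Z.-C. Chi, J.-F. Lu and H.-X. Wang, {\it Primes are complete for a class of Cantor spectral pair}, arXiv:2609.04682.

\bibitem{DHS14} D. E. Dutkay, D. Han and Q. Sun, {\it Divergence of the mock and scrambled Fourier series on fractal measures}, Trans. Amer. Math. Soc. 366 (2014), 2191--2208.

\bibitem{DH16} D. E. Dutkay and J. Haussermann, {\it Number theory problems from the harmonic analysis of a fractal}, J. Number Theory 159 (2016), 7--26.

\bibitem{DHL19} D. E. Dutkay, J. Haussermann and C.-K. Lai, {\it Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{DK18} D. E. Dutkay and I. Kraus, {\it Number theoretic considerations related to the scaling of spectra of Cantor-type measures}, Anal. Math. 44 (2018), 335--367.

\bibitem{E76} P. Erd\H{o}s, {\it Bemerkungen zu einer Aufgabe in den Elementen}, Arch. Math. (Basel) 27 (1976), 159--163.

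\bibitem{EM99} P. Erd\H{o}s and M. R. Murty, {\it On the order of $a\pmod p$}, in: Number Theory (Ottawa, 1996), CRM Proc. Lecture Notes 19, Amer. Math. Soc., 1999, 87--97.

\bibitem{Fu74} B. Fuglede, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{Hall96} R. R. Hall, {\it Sets of Multiples}, Cambridge Tracts in Math. 118, Cambridge Univ. Press, 1996.

\bibitem{HWY26} X.-G. He, Z.-Y. Wu and F.-L. Yin, {\it Spectral eigenvalue problem of Cantor measures and Artin's primitive root conjecture}, arXiv:2609.29038.

\bibitem{JP98} P. E. T. Jorgensen and S. Pedersen, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{KLW26} D. Kong, K. Li and Z. Wang, {\it Rational points in Cantor sets and spectral eigenvalue problem for self-similar spectral measures}, Forum Math. 38 (2026), 1243--1255.

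\bibitem{LW02} I. {\L}aba and Y. Wang, {\it On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

\bibitem{Sch21} J. Schleischitz, {\it On intrinsic and extrinsic rational approximation to Cantor sets}, Ergodic Theory Dynam. Systems 41 (2021), 1560--1589; arXiv:1812.10689.

\bibitem{Str98} R. S. Strichartz, {\it Remarks on ``Dense analytic subspaces in fractal $L^2$-spaces''}, J. Anal. Math. 75 (1998), 229--231.

\bibitem{Str00} R. S. Strichartz, {\it Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. 81 (2000), 209--238.

\bibitem{Str06} R. S. Strichartz, {\it Convergence of mock Fourier series}, J. Anal. Math. 99 (2006), 333--353.

\bibitem{W25} Z. Wang, {\it On infinite scalings of the canonical spectrum for self-similar spectral measures}, arXiv:2511.15128.

\end{thebibliography}

\end{document}
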